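\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[center]{titlesec}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{On the range of the generalized Calabi-Yau operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{quote}
\noindent{\bf Abstract.} {\small On a closed non-K\"ahler almost K\"ahler $2n$-manifold, Gromov's version of the Calabi-Yau equation is known to be unsolvable for some volume form. We prove that the solvable volume forms are nowhere dense in $W^{k,p}$, $1<p<\infty$, exactly when $kp\le 2n$, and we determine their $L^1$ closure. For $n=2$ we characterize them, and we prove non-existence without the taming condition.}
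\end{quote}

\section{Introduction}

By Yau's solution \cite{Ya} of the Calabi conjecture, a K\"ahler class on a closed manifold contains a K\"ahler form with any prescribed volume form of the right total mass. Gromov asked whether the equation behind this theorem remains solvable when the complex structure is not integrable (see \cite{De}).

Throughout, $(M,g,J,\omega)$ is a closed connected almost K\"ahler manifold of real dimension $2n\ge4$. Integrals and volumes $|E|$ are taken with respect to $\omega^n$. Put
$$d^c\phi=-d\phi\circ J,\qquad \omega(\phi)=\omega+dd^c\phi,\qquad F(\phi)=\omega(\phi)^n/\omega^n .$$
The question is whether, for a given $f>0$, one can solve
\begin{equation}\label{CY}
F(\phi)=f,\qquad \omega(\phi)\ \text{tames}\ J .
\end{equation}
We use the notation of \cite{De,WZ}, with the sign of $\phi$ reversed.

\begin{defi}
$A_+$ is the set of $\phi\in C^\infty(M;\mathbb R)$ such that $\int\phi=0$ and $\omega(\phi)$ tames $J$. $B_+$ is the set of positive $f\in C^\infty(M;\mathbb R)$ with $\int f=|M|$.
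\end{defi}

Delano\"e \cite{De} showed that $F$ is a diffeomorphism of $A_+$ onto an open subset of $B_+$. He also showed that $F(A_+)\ne B_+$ if $n=2$ and $J$ is not integrable. Wang and Zhu \cite[Theorem 1.2]{WZ} extended this to all $n$. Both proofs construct a function $\phi_0\in\partial A_+$ with $F(\phi_0)>0$. The unsolvable datum $F(\phi_0)$ is thus a smooth limit of solvable ones, and these proofs do not even exclude that $F(A_+)$ is dense. Later, Chu, Tosatti and Weinkove \cite{CTW} solved, up to a constant factor, the different equation in which $dd^c\phi$ is replaced by its $(1,1)$ part.

Our main theorem determines the size of $F(A_+)$.

\begin{theo}\label{main}
Suppose that $J$ is not integrable. Let $k\ge0$ be an integer, $1<p<\infty$ and $0<\alpha<1$. Then $F(A_+)$ is nowhere dense in $B_+$ for each of the norms
$$L^1,\qquad W^{k,p}\ \text{with}\ kp\le2n,\qquad C^0\ \text{if}\ n\ge3 .$$
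It is open and not dense in $B_+$ for each of the norms
$$C^{k,\alpha},\qquad W^{k,p}\ \text{with}\ kp>2n,\qquad C^0\ \text{if}\ n=2 .$$
\end{theo}

The proof rests on the following obstruction. We say that $w$ \emph{touches $u$ from below at $y$} if $u-w$ has a local minimum at $y$. Let $H(u)$ be the $(1,1)$ part of $\omega(u)$, and let $K(u)=\{H(u)\ge0\}\subset M$.

\begin{defi}
Let $f\in B_+$. A bounded lower semicontinuous function $u$ is a \emph{barrier} for $f$ if there is $\ep>0$ with the following property: whenever a smooth local function $w$ touches $u$ from below at $y$ and $\omega(w)$ tames $J$ at $y$, we have $F(w)(y)\le f(y)-\ep$. A \emph{classical barrier} for $f$ is a smooth function $u$ with $F(u)<f$ on $K(u)$.
\end{defi}

Classical barriers are barriers, by Lemma \ref{touch} below.

\begin{theo}\label{crit}
Let $f\in B_+$.

{\rm(1)} For every $n$ the following are equivalent: $f$ has no barrier; $f$ is a limit in $L^1$ of elements of $F(A_+)$; $f$ is a limit in measure of elements of $F(A_+)$.

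{\rm(2)} For $n=2$, Equation \eqref{CY} has a smooth solution if and only if $f$ is not a uniform limit of elements of $B_+$ having classical barriers.
\end{theo}

When $J$ is not integrable, $F(\phi)>0$ does not force $\omega(\phi)$ to tame $J$. One may therefore hope to solve $F(\phi)=f$ by giving up the taming condition. This also fails.

\begin{theo}\label{notame}
Suppose that $n=2$ and $J$ is not integrable. There is $f\in B_+$ such that $F(\phi)=f$ has no solution $\phi\in C^3(M)$, whether or not $\omega(\phi)$ tames $J$. The same is true for the pull-back of $f$ to the product of $M$ with any closed almost K\"ahler manifold. Every element of $F(A_+)$ is a limit of such functions $f$ in $L^p$, $p<\infty$.
\end{theo}

\begin{rem}
1) For $n\ge3$ we do not know whether Theorem \ref{notame} holds on every non-K\"ahler $M$, and we characterize only the closure of $F(A_+)$. Theorem \ref{crit}(2) is false for $n\ge3$ and non-integrable $J$, by Proposition \ref{approx}.

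2) The idea of degenerating $H(\phi)$ where the $(2,0)$ part of $\omega(\phi)$ keeps $F(\phi)$ positive comes from \cite{De,WZ}. Theorem \ref{crit} is in the spirit of the sup-slope criterion of Guo and Song \cite{GS} for concave equations, which Huang \cite{Hu} extended to almost Hermitian manifolds. The sources of the analytic tools are given where they are used.
\end{rem}

Section \ref{s2} collects the local facts about $F$. Section \ref{s3} treats barriers in all dimensions. Section \ref{s4} is concerned with $n=2$ and completes the proofs of Theorems \ref{main} and \ref{crit}. Section \ref{s5} proves Theorem \ref{notame}.

\section{Local theory of the Calabi-Yau operator}\label{s2}

Write $\omega(\phi)=\tau(\phi)+H(\phi)+\overline{\tau(\phi)}$. For vector fields $X,Y$ of type $(1,0)$,
$$\tau(\phi)(X,Y)=-2\sqrt{-1}\,d\phi([X,Y]^{0,1}),\qquad H(\phi)=\omega+2\sqrt{-1}\,\partial\bar\partial\phi .$$
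Thus $\tau(\phi)$ is linear in $d\phi$, and it vanishes for all $\phi$ exactly when $J$ is integrable. The form $\omega(\phi)$ tames $J$ if and only if $H(\phi)>0$; we then call $\phi$ \emph{tame}. Stokes' theorem gives $\int F(\phi)=|M|$ for all $\phi\in C^2(M)$. A tame $\phi$ has $\Delta\phi\ge-C$, so Green's formula gives
\begin{equation}\label{green}
\int(\max\phi-\phi)\le C .
\end{equation}

Complex coordinates $z$ centred at $x_0$ are \emph{adapted} if $J_{x_0}$ is the standard structure. Let $e_j$ be a frame of $T^{1,0}$ equal to $\partial/\partial z_j$ at $x_0$. The Hermitian matrix $G(\phi)$ with entries $-\frac{\sqrt{-1}}2H(\phi)(e_j,\bar e_k)$ has the form
\begin{equation}\label{G}
G(\phi)=\cA_z(D^2\phi)+\mathcal B(z,D\phi),\qquad \cA_z(S)=\big(S(e_j,\bar e_k)\big),
\end{equation}
where $\mathcal B$ is smooth and affine in $D\phi$. The linear maps $\cA_z$ preserve semipositivity, and $\cA_0(D^2\phi)=(\phi_{j\bar k})$. We write $\BB_r$ for a coordinate ball of radius $r$.

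For a real $2$-form $\Omega=\tau+H+\bar\tau$ at a point, let $P(\Omega)=\Omega^n/\omega^n$. Choose a unitary coframe with $H=\sqrt{-1}\sum\lambda_j\theta^j\wedge\bar\theta^j$ and $\tau=\sum_{j<k}\tau_{jk}\theta^j\wedge\theta^k$. The top degree part of $e^\tau\wedge e^{\bar\tau}\wedge e^H$ gives
\begin{equation}\label{pf}
P(\Omega)=\sum_{I}|{\rm Pf}\,\tau_I|^2\prod_{j\notin I}\lambda_j .
\end{equation}
Here $I$ runs over the subsets of $\{1,\dots,n\}$ of even size, $\tau_I$ is the corresponding principal submatrix, and ${\rm Pf}\,\tau_\emptyset=1$ (compare \cite[Proposition 5]{De}). Up to a positive factor, \eqref{pf} holds in any coframe diagonalizing $H$.

\begin{lem}\label{lin}
{\rm(1)} If $H\ge0$ and $Q\ge0$ is a $(1,1)$-form, then $P(\Omega+Q)\ge P(\Omega)\ge 0$. If $H>0$ and $Q\ne0$, the derivative of $P$ in the direction $Q$ is positive.

{\rm(2)} If $H\ge s\omega$, $s>0$, and $\Xi$ is a real $2$-form of operator norm $|\Xi|\le s/2$, then $\Omega+\Xi$ tames $J$ and $P(\Omega+\Xi)\ge e^{-2n|\Xi|/s}P(\Omega)$.
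\end{lem}
\begin{proof}
(1) For $H>0$, diagonalize $H$ and $Q$ simultaneously and use \eqref{pf}. The case $H\ge0$ follows by continuity.

(2) For $0\le t\le1$ we have $(\Omega+t\Xi)(X,JX)\ge\frac s2|X|^2$. So the inverse of the matrix of $\Omega+t\Xi$ has norm at most $2/s$. Now integrate $\frac d{dt}\log P(\Omega+t\Xi)=\frac12\tr((\Omega+t\Xi)^{-1}\Xi)$.
\end{proof}

\begin{lem}\label{touch}
Let $u,w$ be $C^2$ near $y$. Suppose that $w$ touches $u$ from below at $y$ and $H(w)(y)\ge0$. Then, at $y$,
$$H(u)\ge H(w),\qquad F(u)\ge F(w),\qquad |D^2(u-w)|\le C\tr H(u).$$
\end{lem}
\begin{proof}
At $y$ we have $du=dw$, hence $\tau(u)=\tau(w)$. Moreover $S=D^2(u-w)\ge0$ and $(H(u)-H(w))(X,JX)=S(X,X)+S(JX,JX)$. Apply Lemma \ref{lin}(1).
\end{proof}

The next fact is the local theory of \cite{De}.

\begin{prop}\label{open}
$F(A_+)$ is open in $B_+$ for the $C^{0,\alpha}$ norm, and the solution depends continuously on $f$ in $C^{2,\alpha}$.
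\end{prop}
\begin{proof}
By Lemma \ref{lin}(1), the linearization of $F$ at a tame function is elliptic. It has no term of order zero, so its kernel consists of the constants. It has index zero, so its range consists of the functions of mean zero. Apply the inverse function theorem in H\"older spaces, and then elliptic regularity.
\end{proof}

\section{Global theory in arbitrary dimension}\label{s3}

We begin with a contact set estimate of Alexandrov-Bakelman-Pucci and Jensen type; compare \cite[Lemma A.3]{CIL} and \cite[Section 3]{CTW}. Its constant does not depend on $\phi$.

\begin{lem}\label{contact}
Let $U$ be a semiconcave function on $M$ and let $\sigma>0$. There is $m>0$ such that for every smooth tame $\phi$ there is a set $E$ with $|E|\ge m$ and the following property. For each $x\in E$ there is a smooth local function $q$ such that $|dq|+|\nabla^2q|\le\sigma$ at $x$ and $\phi-q$ touches $U$ from below at $x$.
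\end{lem}
\begin{proof}
Take a chart, from a fixed uniform family of charts containing $\overline\BB_1$, centred at a maximum point of $\phi-U$. Let $q_\xi=\eta|x|^2+\xi\cdot x$, where $\eta=\sigma/C$ and $|\xi|\le\eta/2$. On $\partial\BB_1$ the function $\phi-U-q_\xi$ is at least $\eta/2$ below its value at $0$. So its maximum points in $\overline\BB_1$ are interior. Let $E$ be the compact set of all these points, as $\xi$ varies.

Mollify $U$ in the chart. The mollifications satisfy uniform bounds $|DU|\le\Lambda$ and $D^2U\le\Lambda I$, and the upper limit of their sets $E$ lies in the original one. So we may assume that $U$ is smooth with these bounds. At a point of $E$, Lemma \ref{touch} gives
$$|D^2(U+q_\xi-\phi)|\le C\tr H(U+q_\xi)\le C(1+\Lambda).$$
Thus $x\mapsto D(\phi-U-\eta|x|^2)$ has bounded Jacobian on $E$. It maps $E$ onto $\{|\xi|\le\eta/2\}$, and the area formula gives the lower bound for $|E|$.
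\end{proof}

\begin{prop}\label{obstr}
If $f\in B_+$ has a barrier, there are $\ep',m>0$ such that
$$|\{F(\phi)\le f-\ep'\}|\ge m\quad\text{for all }\phi\in A_+ .$$
\end{prop}
\begin{proof}
Let $u$ be a barrier, with constant $\ep$. We double the variables, as in \cite{CIL}. Embed $M$ in $\mathbb R^N$. For small $s,\sigma,\kappa>0$, to be chosen in this order, put
$$\Theta(x,y)=\sigma\log(\kappa+|x-y|^2),\qquad U(x)=\min_{y\in M}\big(u(y)+\Theta(x,y)\big).$$
The function $U$ is semiconcave. A minimizer $y$ satisfies $\sigma\log(1+|x-y|^2/\kappa)\le\osc u$. We choose $\kappa$ so that this forces $r:=|x-y|\le\sigma$.

Apply Lemma \ref{contact} to the tame function $(1-s)\phi$. Let $x\in E$, let $y$ be a minimizer for $x$, and set $\psi=(1-s)\phi-q$. Then
$$(x',y')\mapsto\psi(x')-\Theta(x',y')-u(y')$$
has a local maximum at $(x,y)$. In particular $r|d\psi(x)|\le C\sigma$. Here and below, $C$ depends only on $(M,J,\omega)$ and the embedding.

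In a chart containing $x$ and $y$, let $\Phi$ be the affine map with $\Phi(y)=x$ and linear part $\frac12(I-J_xJ_y)$. Then $d\Phi\circ J_y=J_x\circ d\Phi$, and $\Phi-{\rm id}=O(r)$ in $C^2$. The function
$$w(y')=\psi(\Phi(y'))-\Theta(\Phi(y'),y')$$
touches $u$ from below at $y$. The first and second derivatives of $|\Phi(y')-y'|^2$ at $y$ are $O(r^2)$, so those of $\Theta(\Phi(y'),y')$ are $O(\sigma)$. The structures $\Phi_*J$ and $J$ agree at $x$, and their first derivatives differ by $O(r)$. Hence $dd^c(\psi\circ\Phi)=\Phi^*dd^c\psi+O(r|d\psi|)$ at $y$. Altogether,
$$\omega(w)_y=\Phi^*\big((1-s)\omega(\phi)+s\omega+\Xi\big)_x,\qquad|\Xi|\le C\sigma .$$
Take $C\sigma\le s^2$. By Lemma \ref{lin}, $w$ is tame at $y$ and $F(w)(y)\ge(1-Cs)F(\phi)(x)$. So $(1-Cs)F(\phi)(x)\le f(y)-\ep$. For $s$ small, independently of $\phi$, this gives $F(\phi)\le f-\ep/2$ on $E$.
\end{proof}

The converse is proved by Perron's method, applied to piecewise smooth subsolutions.

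\begin{prop}\label{perron}
If $f\in B_+$ has no barrier, then $f$ is a limit in $L^1$ of elements of $F(A_+)$.
\end{prop}
\begin{proof}
Fix $\lambda>0$. Consider finite families $(V_i,v_i)$ such that:
\begin{itemize}
\item the open sets $V_i$ cover $M$, and $v_i$ is smooth near $\overline V_i$;
\item $v_i$ is tame and $F(v_i)>f+\lambda v_i$ on $\overline V_i$;
\item each point of $\partial V_i$ lies in some $V_j$ with $v_j>v_i$ at that point.
\end{itemize}
Let $\mathcal S$ be the set of the resulting continuous functions $v(x)=\max\{v_i(x):x\in V_i\}$. It is stable under finite maxima and contains all very negative constants. At a maximum point of $v$, some $v_i$ equals $v$ and has a local maximum. There $F(v_i)\le1$ by Lemma \ref{touch}, so $\lambda v\le1$. Hence $u=\sup\mathcal S$ is bounded and lower semicontinuous.

Let $w$ be tame at $y$ and touch $u$ from below at $y$, with $w(y)=u(y)$. We claim that
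$$F(w)(y)\le f(y)+\lambda u(y).$$
Otherwise, take a small ball $\BB_r$ centred at $y$ and put $w'=w-|z|^4+r^4/2$. This function is tame with $F(w')>f+\lambda w'$ on $\overline\BB_r$, and $w'<u$ on $\partial\BB_r$. By compactness, some $v\in\mathcal S$ exceeds $w'$ on $\partial\BB_r$. Adjoining $(\BB_r,w')$ to the family of $v$ produces an element of $\mathcal S$ which exceeds $u$ at $y$. This is absurd.

Since $u$ is not a barrier, $\sup u\ge0$. Pick $v\in\mathcal S$ with $\max v>-1$. After adding small generic constants to the $v_i$, the sets $\{v_i=v_j\}$, $i\neq j$, have measure zero. Let $\phi=\mathcal M_\theta(v_i)$ be the regularized maximum with parameter $\theta$ \cite[I.5.18]{Dem}. The function $\mathcal M_\theta$ is smooth, convex and nondecreasing, and $\sum\partial_i\mathcal M_\theta=1$. For small $\theta$, therefore, $\phi\ge v$ is smooth and
$$H(\phi)\ge\sum\partial_i\mathcal M_\theta\,H(v_i)>0 .$$
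Outside the sets $\{|v_i-v_j|\le2\theta\}$, $i\ne j$, the function $\phi$ locally equals one of the $v_i$, so $F(\phi)>f+\lambda\phi$ there. By \eqref{green}, as $\theta\to0$,
$$\int|F(\phi)-f|=2\int(f-F(\phi))_+\le2\lambda\int\phi_-+o(1)\le C\lambda+o(1).$$
Here $C$ is independent of $\lambda$, which is arbitrary.
\end{proof}

We now construct barriers. The idea is to turn the complex Hessian very slowly, on a logarithmic scale, until it leaves the positive cone.

\begin{prop}\label{approx}
Suppose that $J$ is not integrable. Fix the norm $W^{k,p}$, where $1<p<\infty$ and $kp\le2n$, or the norm $C^0$ if $n\ge3$. For this norm, every $F(\phi)$ with $\phi\in A_+$ is a limit of elements of $B_+$ having classical barriers.
\end{prop}
\begin{proof}
After a $C^\infty$-small change of $\phi$, we may assume $\tau(\phi)\ne0$ at some point $x_0$. Write $\Omega_0=\omega(\phi)_{x_0}$ as in \eqref{pf}, numbering the coframe so that $\tau_{12}\ne0$. Then $P$ stays positive when $\lambda_1$ is lowered to a small negative value.

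If $n\ge3$, we can even keep $P$ constant. Indeed $P=a(\lambda_1)\lambda_3+b(\lambda_1)$, where $a$ is nondecreasing and $a(0)\ge|\tau_{12}|^2\prod_{j\ge4}\lambda_j>0$. So we set $\lambda_3=(P(\Omega_0)-b(\lambda_1))/a(\lambda_1)$.

We obtain a smooth path $S(t)$ of real $(1,1)$-forms at $x_0$, zero for $t\le1$ and constant for $t\ge2$, such that:
\begin{itemize}
\item $P(\Omega_0+S(t))>0$, and $P(\Omega_0+S(t))=P(\Omega_0)$ if $n\ge3$;
\item $H(\phi)_{x_0}+S(2)$ has a negative eigenvalue.
\end{itemize}
In adapted coordinates, let $Q_t$ be the Hermitian quadratic form with $dd^cQ_t=S(t)$ at $x_0$. For small $\ep>0$ put
$$t(z)=-\ep\log|z|,\qquad v(z)=Q_{t(z)}(z),\qquad u=\phi+v,\qquad r=e^{-1/\ep}.$$
The function $v$ vanishes for $|z|\ge r$ and is a quadratic polynomial for $|z|\le r^2$, so it is smooth. Let $\mathbf 1$ be the indicator function of $\{r^2\le|z|\le r\}$. Each derivative falling on $t(z)$ produces a factor $\ep$. Hence
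$$|Dv|\le C|z|,\qquad D^2v=(D^2Q_t)|_{t=t(z)}+O(\ep),\qquad|D^{2+j}v|\le C_j\ep|z|^{-j}\mathbf 1\quad(j\ge1).$$
In particular $\omega(u)=\Omega_0+S(t(z))+O(\ep)$ on $\BB_r$. So for small $\ep$ we have $F(u)\in B_+$ and $x_0\notin K(u)$.

The difference $h=F(u)-F(\phi)$ is supported in $\overline\BB_r$. It is bounded, and it is $O(\ep)$ if $n\ge3$. Since $F$ is a polynomial in the $2$-jet with smooth coefficients, $|D^jh|\le C+C\ep|z|^{-j}\mathbf 1$. For $jp\le2n$ it follows that
$$\int|D^jh|^p\le Cr^{2n}+C\ep^p\int_{r^2}^r\frac{d\rho}\rho=Cr^{2n}+C\ep^{p-1}.$$
Thus $F(u)\to F(\phi)$ in the chosen norm as $\ep\to0$.

Finally, $K(u)$ is a proper closed subset of $M$. So there is a smooth $\zeta$ with $\zeta=1$ on $K(u)$ and $\int\zeta=0$. For every small $\delta>0$, the function $F(u)+\delta\zeta$ lies in $B_+$ and has the classical barrier $u$.
\end{proof}

\section{Global theory in dimension four}\label{s4}

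From now on $n=2$. Then $F=F_0+F_1$, where
$$F_0(\phi)=H(\phi)^2/\omega^2,\qquad F_1(\phi)=2\tau(\phi)\wedge\overline{\tau(\phi)}/\omega^2 ,$$
and $F_1$ is a nonnegative quadratic form in $d\phi$. For $0<\delta<\frac12$, fix a smooth nondecreasing function $\chi_\delta(s)\ge\max(s,\delta)$, equal to $\delta$ for $s\le0$ and to $s$ for $s\ge2\delta$. Consider the penalized equation
\begin{equation}\label{pen}
F_0(\phi)=\chi_\delta\big(cf-F_1(\phi)\big),\qquad(\phi,c)\in A_+\times\mathbb R .
\end{equation}

We use three known estimates for smooth tame solutions of $F_0(\phi)=e^{\Psi(x,d\phi)}$.
\begin{itemize}
\item[(a)] $\osc\phi$ is bounded in terms of $\sup e^\Psi$ \cite[Proposition 3.1]{CTW}. (The proof there uses only an upper bound for the right-hand side.)
\item[(b)] $\sup|\nabla^2\phi|$ is bounded in terms of $\|\phi\|_{C^1}$ and the $C^2$ norm of $\Psi$ on bounded sets \cite[Theorem 1.1]{CHZ}.
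\item[(c)] Bounds for $|\phi|$, $\Delta\phi$ and a H\"older norm of $\Psi(x,d\phi(x))$ give a $C^{2,\alpha}$ bound for some $\alpha>0$ \cite[Theorem 1.1]{TWWY}.
\end{itemize}

\begin{lem}\label{exist}
For each $f\in B_+$, Equation \eqref{pen} has a solution. Every solution satisfies $0<c\le1$ and $F(\phi)\ge cf$, with $F(\phi)=cf$ wherever $F_0(\phi)>2\delta$. It obeys $C^\infty$ bounds depending only on $\delta$, on bounds for $f$, and on $(M,J,\omega)$.
\end{lem}
\begin{proof}
The assertions on $F(\phi)$ follow from the choice of $\chi_\delta$, and integration gives $c\le1$. At a minimum point of $\phi$ we have $F_0(\phi)\ge1>2\delta$. So at that point $cf\ge1$ and $\chi_\delta'=1$.

Write \eqref{pen} as $\log\det(\delta_{jk}+\psi_{j\bar k})=\Psi(x,d\psi)$, where $\psi=2\phi$. In this proof, subscripts denote derivatives for the second canonical connection \cite[Section 2]{WZ} in a unitary frame; thus $\psi_{j\bar k}=\psi_{\bar kj}$. Since $\chi_\delta'=0$ where $F_1\ge\max f$, the function $\Psi(x,\xi)$ satisfies
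$$|\Psi|+|\Psi_\xi|+|\xi\cdot\Psi_\xi|\le C,\qquad|\nabla_x\Psi|\le C(1+|\xi|).$$
By (a)--(c) and Schauder theory, only the gradient has to be estimated. We adapt the argument of \cite[Section 4]{CTW}.

Let $\beta=\sum|\psi_k|^2$ and $a(t)=\Lambda^{-1}e^{\Lambda(1+\max\psi-t)}$. Work at a maximum point of $\log\beta+a(\psi)$, where we may assume $\beta\ge1$. Let $\delta_{jk}+\psi_{j\bar k}$ be diagonal there, with eigenvalues $\lambda_j$, and put
$$Lw=\sum\lambda_j^{-1}w_{j\bar j},\qquad\mathcal T=\sum\lambda_j^{-1},\qquad\mathcal G=\sum\lambda_j^{-1}|\psi_j|^2 .$$
The commutation rules give
$$|\psi_{kj\bar j}-\psi_{j\bar jk}|+|\psi_{\bar kj\bar j}-\psi_{j\bar j\bar k}|\le C(|\nabla_jd\psi|+|d\psi|).$$
Hence, for $0<\ep\le1$,
$$L\beta\ge(1-\ep)\sum_{j,k}\lambda_j^{-1}|\psi_{kj}|^2-C_1\ep^{-1}\beta\mathcal T+\nabla\psi\cdot\nabla\big(\Psi(x,d\psi)\big),$$
where $C_1$ depends only on $(M,J,\omega)$. At our point $d\beta=-a'\beta\,d\psi$, so $\nabla_{\nabla\psi}d\psi=-a'\beta\,d\psi+O(\beta)$. Thus the last term above is at least $-C|a'|\beta$. The same relation gives
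$$\sum_k\psi_{kj}\psi_{\bar k}=-(a'\beta+\lambda_j-1)\psi_j .$$
Since $a'<0$, the Cauchy-Schwarz inequality yields $\beta^{-1}\sum\lambda_j^{-1}|\psi_{kj}|^2\ge a'^2\mathcal G+2a'$. Using $L\psi=2-\mathcal T$, we obtain
$$0\ge L\big(\log\beta+a(\psi)\big)\ge(a''-\ep a'^2)\mathcal G+(|a'|-C_1/\ep)\mathcal T-C|a'| .$$
Take $\Lambda=2C_1+1$ and $\ep=2C_1/|a'|$. Then $\mathcal G+\mathcal T\le C$. As $\lambda_1\lambda_2\le C$, both eigenvalues are bounded, and so $\beta\le C$ at this point. By (a), $\beta$ is bounded on $M$.

For existence, use the continuity method along $1-t+tf$, starting from $(\phi,c)=(0,1)$. The linearized equation has the form $\mathcal L\dot\phi-\chi_\delta'f\dot c$, with $\mathcal L$ elliptic and without term of order zero. The function $\chi_\delta'f\ge0$ is not identically zero. By the strong maximum principle, the linearization is injective on pairs with $\int\dot\phi=0$. It has index zero, so it is invertible.
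\end{proof}

\begin{prop}\label{suff}
Every $f\in B_+\setminus F(A_+)$ is a uniform limit of elements of $B_+$ having classical barriers.
\end{prop}
\begin{proof}
We may assume that $f$ itself has no classical barrier. Let $(\phi_\delta,c_\delta)$ solve \eqref{pen}. Then $c_\delta<1$, since otherwise $F(\phi_\delta)=f$ by integration. Let $\eta=4\sqrt\delta\le1$. For any smooth $u$ we have $H((1+\eta)u)=(1+\eta)H(u)-\eta\omega$. Therefore
\begin{equation}\label{scale}
H(u)\ge2\sqrt\delta\,\omega,\quad F((1+\eta)u)\le(1+\eta)^2F(u)\qquad\text{on }K((1+\eta)u).
\end{equation}
For $u=\phi_\delta$ this gives $F((1+\eta)u)\le(1+\eta)^2c_\delta f$ on that set. As $f$ has no classical barrier, $c_\delta\to1$ when $\delta\to0$.

Fix a small $\gamma>0$, and apply Lemma \ref{contact} with $U=\phi_\gamma$ and $\phi=\phi_\delta$. If $\sigma$ is small, depending on $\gamma$, Lemma \ref{touch} gives on $E$
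$$F(\phi_\delta)<F(\phi_\gamma)+\tfrac12(1-c_\gamma)f,\qquad F_0(\phi_\delta)<F_0(\phi_\gamma)+\gamma .$$
For small $\delta$ we have $F(\phi_\delta)\ge\frac12(1+c_\gamma)f$. So $F(\phi_\gamma)>c_\gamma f$ on $E$, which forces $F_0(\phi_\gamma)\le2\gamma$ there. Hence
$$|\{F_0(\phi_\delta)<3\gamma\}|\ge m,$$
with $m>0$ independent of $\delta$.

Let $V=\{2\delta<F_0(\phi_\delta)<3\gamma\}$. Fix $v_0\in C_c^\infty(\BB_1)$ equal to $-2|z|^2$ on $\BB_{1/2}$. At $x\in V$, take adapted coordinates with $H(\phi_\delta)_x=dd^c|z|^2$, and add $r^2v_0(z/r)$ to $\phi_\delta$. On $\BB_r$ this changes $\tau$ by $O(r)$ and turns $H$ into $dd^c|z|^2+(dd^cv_0)(z/r)+O(r)$. So for small $r$ it changes $F$ by at most $C\gamma$, with $C$ absolute. It also makes $H$ negative on $\BB_{r/2}$, which has at least $1/17$ of the volume of $\BB_r$.

For fixed $\delta$ these coordinate balls have bounded eccentricity. By Vitali's theorem, finitely many disjoint closed ones lie in $V$ and cover half of its volume. Perform the modification in each of them. Call the result $u$, and put $h=F(u)-F(\phi_\delta)$. Then $\int h=0$ and $|h|\le C\gamma$.

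By \eqref{scale}, the set $K=K((1+\eta)u)$ misses $\{F_0(\phi_\delta)\le2\delta\}$ and all the inner balls. So $|M\setminus K|\ge m/34$. On $K$ we have $F(u)=c_\delta f+h$, and therefore
$$F((1+\eta)u)<f+h+C_2\sqrt\delta,$$
with $C_2$ independent of $\delta$. Choose a smooth $\zeta$ with $\zeta=1$ on $K$, $\int\zeta=0$ and $|\zeta|\le C/m$. Then $f'=f+h+C_2\sqrt\delta\,\zeta$ has the classical barrier $(1+\eta)u$, and $|f'-f|\le C\gamma+C\sqrt\delta/m$. Take first $\gamma$ and then $\delta$ small; then also $f'\in B_+$.
\end{proof}

To prove openness in $C^0$, we must control $d\phi$ using only the supremum norm of $f-f_0$. We use improvement of flatness in the manner of Savin \cite{Sa}. For the Monge-Amp\`ere equation in $\mathbb C^n$, a related perturbation estimate is due to Cheng and Xu \cite{CX}.

\begin{lem}\label{flat}
There are absolute constants $\rho\in(0,\frac14)$, $C_0$ and $\ep_0>0$ with the following property. Let $0<\eta\le\ep_0$, and let $u\in C^2(\BB_1)$, $\BB_1\subset\mathbb C^2$, satisfy $|u-|z|^2|\le\eta$. Suppose that $G=\widetilde\cA_z(D^2u)+b(z)>0$, where the linear maps $\widetilde\cA_z$ are continuous in $z$ and preserve semipositivity, and
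$$|\widetilde\cA_z-\cA_0|+|b|+|\det G-1|\le\ep_0\eta .$$
Then there is a real quadratic polynomial $Q$ such that $\det(Q_{j\bar k})=1$, the coefficients of $Q-|z|^2$ are at most $C_0\eta$, and $|u-Q|\le\eta\rho^2$ on $\BB_{2\rho}$.
\end{lem}
\begin{proof}
Choose $\rho$ and $C_0$ as follows. If $v_\infty$ is harmonic in $\BB_1$ with $|v_\infty|\le1$, its Taylor polynomial $q$ of degree two has coefficients at most $C_0/2$, and $|v_\infty-q|\le\rho^2/2$ on $\BB_{2\rho}$.

Suppose that there is a sequence of counterexamples with $\ep_0\to0$; the symbol $o(1)$ refers to this sequence. Put $v=(u-|z|^2)/\eta$ and $Lv=\tr\widetilde\cA_z(D^2v)$. Then $G=I+\eta W$ with $W=\widetilde\cA_z(D^2v)+o(1)$. The inequality $\tr G\ge2\sqrt{\det G}$ gives
\begin{equation}\label{sub}
Lv\ge-o(1).
\end{equation}
The eigenvalues $w_1\le w_2$ of $W$ satisfy $w_1+w_2+\eta w_1w_2=o(1)$. If $D^2v\ge-\Lambda I$ at a point, with $\Lambda$ fixed, then $w_1\ge-C\Lambda-o(1)$, and hence $|W|\le C\Lambda+o(1)$. Thus
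\begin{equation}\label{super}
D^2v\ge-\Lambda I\quad\Longrightarrow\quad Lv=o(1),\quad|D^2v|\le C\Lambda+o(1).
\end{equation}

We claim that for each fixed ball $\BB_r\Subset\BB_1$, with any centre,
$$\osc_{\BB_{r/8}}v\le(1-c)\osc_{\BB_r}v+o(1),$$
where $c>0$ is absolute. Let $m_-$ and $m_+$ be the infimum and supremum of $v$ on $\BB_r$, and let $l=m_+-m_-$. We may assume that $l$ is bounded below, and that $v<m_-+l/100$ somewhere in $\BB_{r/8}$; otherwise the claim is clear.

For $y\in\BB_{r/8}$, minimize $v(x)+l|x-y|^2/r^2$ over $\overline\BB_{r/2}$. Since $\frac1{100}+\frac1{16}<\frac9{64}$, the minimum is attained at an interior point $x$ with $v(x)\le m_-+l/2$. There $y=x+r^2Dv(x)/(2l)$, and by \eqref{super} this map has bounded Jacobian at $x$. So $\{v\le m_-+l/2\}$ fills a fixed fraction of $\BB_{r/2}$. By \eqref{sub} and the weak Harnack inequality \cite[Theorem 9.22]{GT}, $m_+-v\ge cl-o(1)$ on $\BB_{r/2}$. This proves the claim.

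A subsequence of the functions $v$ therefore converges locally uniformly. By \eqref{sub} and \eqref{super}, the limit $v_\infty$ is harmonic in the viscosity sense, hence harmonic. Since $\sum q_{j\bar j}=0$, there is $t=O(\eta^2)$ such that $Q=(1+t)|z|^2+\eta q$ has $\det(Q_{j\bar k})=1$. Far along the sequence, $Q$ has all the required properties. This is a contradiction.
\end{proof}

\begin{lem}\label{c1}
Let $\phi_0\in A_+$. There are $\ep,C>0$ such that $\|\phi\|_{C^{1,3/4}}\le C$ for every $\phi\in A_+$ with
$$\|\phi-\phi_0\|_{C^{1,1/2}}\le1,\qquad\|\phi-\phi_0\|_{C^1}+\|F(\phi)-F(\phi_0)\|_{C^0}\le\ep .$$
\end{lem}
\begin{proof}
Take uniform adapted coordinates at an arbitrary point. With $\mathcal B$ as in \eqref{G}, let $u=\phi+\sum\mathcal B_{j\bar k}(0,D\phi(0))z_j\bar z_k$. Then $G(\phi)=\cA_z(D^2u)+b$. The function $h=\det G(\phi)$ is a fixed positive smooth multiple of $F(\phi)-F_1(\phi)$. Hence
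\begin{equation}\label{err}
|\cA_z-\cA_0|\le C|z|,\qquad|b|\le C|z|^{1/2},\qquad|h/h(0)-1|\le C(|z|+\ep).
\end{equation}
Let $\mu=\rho^{-1/100}$ and $r_i=r_0\rho^i$. The small constants $\eta,r_0,\ep$ are chosen in this order. We construct real quadratic polynomials $Q_i$ and matrices $T_i\in GL_2(\mathbb C)$ such that:
\begin{itemize}
\item $Q_i(T_iz)-|z|^2$ is pluriharmonic, and $\det((Q_i)_{j\bar k})=h(0)$;
\item $|u-Q_i|\le\eta r_i^2$ on $r_iT_i\BB_1$;
\item $|T_i^{\pm1}|\le C\mu^i$ and $|D^2Q_i|\le C\mu^{2i}$.
\end{itemize}
For $Q_0$, take the Taylor polynomial of the function $u$ associated with $\phi_0$, and multiply its Hermitian part by a factor $1+O(\ep)$ to adjust the determinant. The error is at most $C(r_0^3+\ep)\le\eta r_0^2$.

Given $Q_i$ and $T_i$, put
$$u_i(z)=|z|^2+r_i^{-2}(u-Q_i)(r_iT_iz),\qquad G_i(z)=T_i^t\,G(\phi)(r_iT_iz)\,\overline T_i .$$
Then $\det G_i=h(r_iT_iz)/h(0)$ and $G_i=\widetilde\cA_z(D^2u_i)+\tilde b$. Here $\widetilde\cA_z$ is obtained from $\cA_{r_iT_iz}$ by the change of variables $T_i$, which leaves $\cA_0$ invariant. By \eqref{err},
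$$|\widetilde\cA_z-\cA_0|+|\tilde b|+|\det G_i-1|\le C(\mu^{5i}r_i^{1/2}+\ep)\le C(r_0^{1/2}+\ep)\le\ep_0\eta .$$
Let $Q$ be given by Lemma \ref{flat}. Choose $T=I+O(\eta)$ with $Q(Tz)-|z|^2$ pluriharmonic; for small $\eta$ we have $|T^{\pm1}|\le\min(\mu,2)$. Set
$$T_{i+1}=T_iT,\qquad Q_{i+1}(x)=Q_i(x)+r_i^2\,(Q-|\cdot|^2)(T_i^{-1}x/r_i).$$
Then $r_{i+1}T_{i+1}\BB_1\subset r_iT_i\BB_{2\rho}$ and $|D^2(Q_{i+1}-Q_i)|\le C\eta\mu^{2i}$. This completes the induction.

On the ball of radius $s_i=r_i\mu^{-i}/C$, the function $\phi$ differs from an affine function by at most $Cr_i^2\le Cs_i^{7/4}$. This holds at every point and for all $i$. Campanato's criterion gives the $C^{1,3/4}$ bound.
\end{proof}

\begin{prop}\label{c0}
For $n=2$, $F(A_+)$ is open in $B_+$ for the $C^0$ norm.
\end{prop}
\begin{proof}
Let $f_0=F(\phi_0)$ with $\phi_0\in A_+$, and let $f\in B_+$ satisfy $|f-f_0|\le\theta$. Let $I$ be the set of $t\in[0,1]$ such that $(1-t)f_0+tf=F(\phi)$ for some $\phi\in A_+$ with $\|\phi-\phi_0\|_{C^{1,1/2}}\le1$. It contains $0$. For such a $\phi$ and $v=\phi-\phi_0$,
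$$\int_M dv\wedge d^cv\wedge\big(H(\phi)+H(\phi_0)\big)=\int_M v\,\big(f_0-F(\phi)\big)\,\omega^2\le C\theta .$$
By Poincar\'e's inequality and the $C^{1,1/2}$ bound, $\|v\|_{C^1}\to0$ uniformly as $\theta\to0$. For small $\theta$, Lemma \ref{c1} and interpolation then give $\|v\|_{C^{1,1/2}}\le\frac12$. So $I$ is open, by Proposition \ref{open}.

Moreover $F_0(\phi)=F(\phi)-F_1(\phi)\ge\frac12\min F_0(\phi_0)$ for small $\theta$. So $(\phi,1)$ solves \eqref{pen}, with datum $(1-t)f_0+tf$, for a fixed $\delta$. By Lemma \ref{exist}, $I$ is closed. Hence $1\in I$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{crit}}]
Part (1) follows from Propositions \ref{obstr} and \ref{perron}, since convergence in $L^1$ implies convergence in measure. In part (2), sufficiency is Proposition \ref{suff}. Necessity follows from Proposition \ref{c0}, because no element of $F(A_+)$ has a barrier.
\end{proof}

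\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Convergence in any of the listed norms implies convergence in measure. By Proposition \ref{obstr}, the closure of $F(A_+)$ therefore contains no function having a barrier. Such functions exist by Proposition \ref{approx}, so $F(A_+)$ is never dense.

For a norm in the first list, suppose that the closure contains a nonempty open set. This set meets $F(A_+)$. By Proposition \ref{approx} it then contains a function having a barrier, which is impossible. (For $L^1$, use the case $k=0$.)

For the norms in the second list, openness follows from Proposition \ref{open}, the Sobolev embedding theorem and Proposition \ref{c0}.
\end{proof}

\section{The equation without the taming condition}\label{s5}

We keep $n=2$. We construct a singular potential with a smooth volume form, and then show that it is the only $C^2$ solution. The singularity is modelled on $|z|^3$, like the radial solution of the real equation $\det D^2u=|x|^2$ (see \cite{DS}). The corrections are found by Kondrat'ev's method \cite{Ko}.

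Let $\phi\in A_+$ with $\tau(\phi)\ne0$ at $x_0$. Take adapted coordinates with $H(\phi)_{x_0}=dd^c|z|^2$, and let $\psi=\phi-|z|^2$ near $x_0$. Then $G(\psi)=\ell+O(|z|^2)$, where $\ell$ is a Hermitian matrix linear in $z,\bar z$. If $w$ is homogeneous of degree $3$ and smooth away from $0$, then
\begin{equation}\label{model}
F(\psi+w)=F_1(\psi)+a\det\big(\ell+(w_{j\bar k})\big)+Xw+O(|z|^3).
\end{equation}
The constant $a>0$ and the constant real vector field $X$ depend only on the $2$-jet of $\phi$ at $x_0$.

\begin{lem}\label{cubic}
After an arbitrarily $C^2$-small change of $\phi$, the function
$$a\det\big(\ell+(w_{j\bar k})\big)+Xw,\qquad w=R|z|^3,$$
is a quadratic polynomial for every $R\in\mathbb R$.
\end{lem}
\begin{proof}
For a Hermitian matrix $S$, put $\mathcal R(S)=3|z|^2\tr S-\sum S_{j\bar k}z_j\bar z_k$. Since $(|z|^3)_{j\bar k}=\frac32|z|\delta_{jk}+\frac34\bar z_jz_k/|z|$, the function in question equals
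$$a\det\ell+\frac{27}8aR^2|z|^2+\frac{3R}{4|z|}\Big(a\mathcal R(\ell)+2|z|^2X|z|^2\Big).$$
The last bracket lies in the space $\mathcal V$ of real polynomials with terms of bidegrees $(2,1)$ and $(1,2)$. On $\mathcal V$,
$$\mathcal R\big((W_{j\bar k})\big)=3|z|^2\sum W_{j\bar j}-2W .$$
This operator is $-2$ on the harmonic polynomials and $7$ on the multiples of $|z|^2$, so it is invertible. Hence there is $W\in\mathcal V$ such that the bracket vanishes when $\ell$ is replaced by $\ell+(W_{j\bar k})$. Add $\chi(z/r)W$ to $\phi$, where $\chi$ is a cut-off function equal to $1$ near $0$. This makes the desired replacement and keeps the $2$-jet at $x_0$. Its $C^2$ norm is $O(r)$.
\end{proof}

\begin{prop}\label{sing}
Let $\phi$ be as in Lemma \ref{cubic}. For each large $R$ there is $\phi_*\in C^2(M)\setminus C^3(M)$, smooth away from $x_0$, such that:

{\rm(1)} $\phi_*=\phi$ outside $\BB_{1/R}$, and $\|\phi_*\|_{C^2}\le C$;

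{\rm(2)} $H(\phi_*)\ge cR|z|\,\omega$ on $\BB_{1/R}$;

{\rm(3)} $F(\phi_*)$ belongs to $B_+$; in particular it is smooth.

\noindent The constants $c,C>0$ do not depend on $R$.
\end{prop}
\begin{proof}
Let $\Gamma$ be a radial function such that $\nu(r)=r\Gamma'(r)$ has $\nu'>0$, equals $3r^3$ near $0$, and equals $2r^2$ for $r\ge1$. Normalize it by $\Gamma=|z|^2$ for $|z|\ge1$. The eigenvalues of $(\Gamma_{j\bar k})$ are $\nu/(2r^2)$ and $\nu'/(4r)$, so they are at least $c\min(r,1)$. Put
$$\phi_R=\phi+R^{-2}\Gamma(Rz)-|z|^2 .$$
On $\BB_{1/R}$ we have $G(\phi_R)=(\Gamma_{j\bar k})(Rz)+O(|z|)$, uniformly in $R$. So $\phi_R$ satisfies (1) and (2) for large $R$. Near $x_0$ it equals $\psi+R|z|^3$ plus a constant. Fix such an $R$.

Let $\mathcal H_k$ be the space of finite sums of functions $|z|^k(\log|z|)^j\,Y(z/|z|)$, with $j\ge0$ and $Y\in C^\infty(S^3)$. Let $L_0$ be the linearization of $w\mapsto a\det(\ell+(w_{j\bar k}))+Xw$ at $R|z|^3$. It is elliptic away from $0$, and homogeneous of degree $-1$.

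We claim that $L_0:\mathcal H_{k+1}\to\mathcal H_k$ is onto. Write $L_0(|z|^sY)=|z|^{s-1}L(s)Y$. The $L(s)$ form a holomorphic family of elliptic operators of index zero on $S^3$. For real $\xi$, integration by parts gives
$$-{\rm Re}\,\langle L(\sqrt{-1}\xi)Y,Y\rangle\ge c\big(\|\nabla Y\|^2+\xi^2\|Y\|^2\big)-C\|Y\|^2 .$$
So $L(s)$ is invertible for some $s$. By the analytic Fredholm theorem, $L(s)^{-1}$ is meromorphic on each Sobolev space. The real part of
$$\operatorname*{Res}_{s=k+1}\ j!\,(s-k-1)^{-j-1}|z|^sL(s)^{-1}Y$$
lies in $\mathcal H_{k+1}$, and $L_0$ maps it to $|z|^k(\log|z|)^jY$. This proves the claim.

By \eqref{model} and Lemma \ref{cubic}, there is a smooth function $f_*$ near $x_0$ such that $F(\phi_R)-f_*$ has an asymptotic expansion, differentiable term by term, with terms in $\mathcal H_3,\mathcal H_4,\dots$. For $k\ge3$, adding $u_{k+1}\in\mathcal H_{k+1}$ to the potential changes the $\mathcal H_k$ term by $L_0u_{k+1}$. It leaves the lower terms unchanged, because the terms quadratic in $u_{k+1}$ have degree at least $2k-2>k$. So we can choose $u_4,u_5,\dots$ successively to remove all the terms. Put
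$$\phi_*=\phi_R+\sum_{k\ge4}\chi(z/\ep_k)\,u_k .$$
Take the $\ep_k$ so small that the $k$-th summand is supported in $\BB_{1/R}$, and that its $j$-th derivatives are bounded by $2^{-k}|z|^{k-j-1/2}$ for $j\le k$.

The sum is of class $C^3$, so $\phi_*\notin C^3$. Its first and second derivatives are $O(|z|^{3/2})$, uniformly in $R$, so (1) and (2) persist. All derivatives of $F(\phi_*)-f_*$ vanish to infinite order at $x_0$, so $F(\phi_*)$ is smooth. It is positive away from $x_0$, where $\phi_*$ is tame. At $x_0$ it equals $F_1(\phi)(x_0)>0$. Its integral is $|M|$, since $\phi_*\in C^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{notame}}]
Let $f=F(\phi_*)$, with $R$ large. It suffices to show that every $\varphi\in C^2(M)$ with $F(\varphi)=f$ equals $\phi_*$ up to a constant. Normalize $\min(\varphi-\phi_*)=0$, and let $Z=\{\varphi=\phi_*\}$.

If $x\in Z\setminus\{x_0\}$, then $H(\varphi)\ge H(\phi_*)>0$ at $x$ by Lemma \ref{touch}. So both functions are tame near $x$. Their difference solves there a linear elliptic equation with continuous coefficients and no term of order zero. By Hopf's maximum principle it vanishes near $x$. Since $M\setminus\{x_0\}$ is connected, either $Z=M$ or $Z=\{x_0\}$.

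Suppose that $Z=\{x_0\}$. On a small closed ball $\overline\BB\subset\BB_{1/R}$ centred at $x_0$, the function $\phi_t=\phi_*+t|z|^2$, $t>0$, satisfies $H(\phi_t)\ge H(\phi_*)+ct\omega$. Also $F_1(\phi_t)\ge F_1(\phi_*)-Ct|z|$, since $F_1$ is a nonnegative quadratic form in the gradient. By Proposition \ref{sing}(2),
$$F(\phi_t)-f\ge c'(Rt|z|+t^2)-Ct|z|>0,$$
because $c'$ and $C$ are independent of $R$. For small $t$, the function $\varphi-\phi_t$ is positive on $\partial\BB$ and zero at $x_0$. So it has an interior minimum. At that point Lemma \ref{touch} gives $f=F(\varphi)\ge F(\phi_t)>f$, which is absurd. Hence $Z=M$.

On a product $M\times M'$, we may assume $M'$ connected. Pull back $\phi_*$, $\phi_t$ and $f$. The operator $F$ commutes with this pull-back, and the same argument applies with $\{x_0\}\times M'$ and $\BB\times M'$ in place of $x_0$ and $\BB$.

Finally, $F(\phi_*)\to F(\phi)$ in $L^p$ as $R\to\infty$, by Proposition \ref{sing}(1). The functions $\phi$ to which the construction applies are $C^2$-dense in $A_+$. This proves the last assertion.
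\end{proof}

\end{document}
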